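# Glass transition and layering in a partially filled pore: a mode coupling study

Claude

*Autonomous unpublished manuscript*

## Abstract

The slow dynamics of a liquid lying between a rigid pore wall and an empty core is studied with a spatially resolved schematic Mode Coupling Theory. In a filled pore the liquid is arrested at the bulk critical temperature $T_C$ or above it. We prove that a free surface removes this transition for the inner layers, which in a wide pore relax down to the Kauzmann temperature $T_K<T_C$ without any hopping term. Below a flat surface the logarithm of the relaxation time grows linearly with depth. Its slope diverges as $(T-T_K)^{-1/2}$, with an amplitude that we determine. The correlators have a stretched exponential tail whose exponent is fixed exactly by this slope. For a cylindrical core of large radius $r_0$ we obtain the relaxation time of every layer and an arrest temperature that exceeds $T_K$ by a term proportional to $1/r_0$. The separation into bound and free liquid follows from the equations.

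## I. INTRODUCTION

Water in hydrophilic nanopores does not relax as a single liquid. In simulations of a silica pore, Gallo, Rovere and Spohr [1] found glassy *bound* water next to the wall and *free* water further inside. They fitted the relaxation time of free water with the law $\tau\sim(T-T_C)^{-\gamma}$ of Mode Coupling Theory (MCT) [3]. At half hydration they obtained $T_C=167.6$ K along the pore axis and $170.4$ K across it, well below the bulk value of $186.3$ K. At full hydration the same analysis gives about $185$ K and $195$ K [2]. These numbers come from bulk formulas extrapolated from $T\ge210$ K. They leave open which law MCT itself predicts when the liquid has both a wall and a free surface.

MCT has since been extended to random matrices [4], slit pores [5] and weak inhomogeneities [6]. Space dependent equations also arise for spin glasses with Kac interactions [7], where frozen boundaries define a length that diverges as $(T-T_C)^{-1/4}$ [8].

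Mobility profiles near free surfaces have been simulated [9] and described by theories of activated motion [10]. The closest work is that of Stevenson and Wolynes [11]. They sketched an exponential depth profile from a linear equation for the relaxation rate, with activated rates and a decay length as inputs.

A related static result comes from coding theory. A boundary seed moves the threshold of a spatially coupled recursion to the Maxwell point of its potential [12,13]. The seed launches a front whose velocity is proportional to the potential gap [14]. An analogy between glassy relaxation and melting was developed in Ref. [15].

Here we treat the full nonlinear equations with memory. We show that the front advances in *logarithmic* time and that its speed is the *square root* of the gap. Near $T_K$ the layer relaxation time obeys

$$\frac{d\ln\tau}{dr}\simeq\left[\frac{\pi^2I/6}{\Sigma(T)-\sigma/r}\right]^{1/2}.$$

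The function $\Sigma(T)$ plays the role of the configurational entropy, and $I$ and $\sigma$ are integrals over a static profile. To our knowledge this law, the existence of the slope at every $T_K<T<T_C$, and its relation to the Kohlrausch exponent are new. All results are theorems about a schematic model, and no simulation was performed.

Section II defines the model and Section III gives the technical tools. Section IV treats static profiles. Section V analyzes a flat surface, and Section VI the approach to $T_K$ and the cylindrical pore. Section VII compares with simulation data and Section VIII concludes.

## II. MODE COUPLING DESCRIPTION OF THE GLASS TRANSITION

### A. The bulk scenario

The cage effect is described by a polynomial

$$F(\phi)=v(T)\sum_{n\ge p}P_n\phi^n,\qquad P_n\ge0,\quad P_p>0,\quad p\ge2. \tag{1}$$

The coupling $v$ is smooth, has $v'<0$, and takes all positive values. We assume that $(1-\phi)F(\phi)/\phi$ has a single critical point in $(0,1)$, as is true for every $F=v\phi^p$. Define

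$$H(\phi)=\frac{\phi}{1-\phi},\qquad N(\phi)=\phi-(1-\phi)F(\phi),\qquad V(\phi)=\int_0^\phi(H-F). \tag{2}$$

Below the critical temperature $T_C$, the function $N$ has three simple zeros $0<f_u<f$ in $[0,1]$. The largest is the bulk nonergodicity parameter, and it satisfies

$$(1-f)^2F'(f)<1. \tag{3}$$

Put $\Sigma(T)=V(f)$. Then $V(f_u)>\Sigma$ and $d\Sigma/dT=-(v'/v)\int_0^fF>0$. Since $\Sigma$ is positive at $T_C$ and negative for large $v$, it vanishes at a unique $T_K<T_C$. We write $f_K$ and $\Sigma'_K$ for $f$ and $d\Sigma/dT$ at $T_K$.

In spherical spin glasses $\Sigma$ is proportional to the configurational entropy, so we call $T_K$ the Kauzmann temperature.

### B. The model of the pore

Let $\mathbf r$ be the position in the cross section. The liquid occupies $r_0<r<R$, where the local density correlator obeys

$$\tau_0\dot\phi+\phi+\int_0^tm(\mathbf r,t-t')\,\dot\phi(\mathbf r,t')\,dt'=0,\qquad\phi(\mathbf r,0)=1, \tag{4}$$

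$$m=M[\phi]\equiv w*F(w*\phi). \tag{5}$$

The star denotes spatial convolution. The kernel $w$ is a smooth radial probability density, positive for $r<1$ and zero otherwise. Its range is our unit of length. This is the form of coupling found in Kac models [7,8], and we take it as the definition of the model.

The wall is rigid, so $\phi=1$ for $r\ge R$. The core has no cages, so $m=0$ and $\phi=e^{-t/\tau_0}$ for $r\le r_0$.

In the *flat problem* the core is the half space $x\le0$, the liquid fills $x>0$, and $w$ acts through $w_1(x)=\int w(x,y)\,dy$.

For a profile $q$ we write

$$\mathcal Tq=\frac{M[q]}{1+M[q]},\qquad N[q]=q-(1-q)M[q].$$

## III. THE EQUATIONS OF MOTION: TECHNICAL DETAILS

### A. The correlator as a lifetime distribution

We use the known connection between relaxation equations and increasing Lévy processes [16]. Let $m(t)$ be bounded, nonnegative and nonincreasing. Let $S(y)$ be $\tau_0y$ plus the sum of Poisson jumps occurring in $[0,y]$, where jumps longer than $t$ arrive at rate $m(t)$. Put $\Theta=S(E)$, with $E$ an independent unit exponential variable.

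Then $\mathbb Ee^{-s\Theta}=1/(1+\Psi)$ with $\Psi=\tau_0s+s\hat m(s)$, where the hat denotes the Laplace transform. Hence $\phi(t)=\mathbb P(\Theta>t)$ satisfies

$$s\hat\phi=\Psi/(1+\Psi), \tag{6}$$

which is the transform of Eq. (4).

A larger $m$ gives longer jumps and therefore a pointwise larger $\phi$. Start from $m=0$ in the liquid and alternate Eqs. (4) and (5). The iterates increase and satisfy $\tau_0|\dot\phi|\le1$, so they converge to a solution. In the flat problem the iterates and their limit are nondecreasing in $x$.

The solution obeys

$$\phi(t)\ge\mathcal T\phi(t)\quad\text{in the liquid}, \tag{7}$$

$$\phi(\Lambda t)\le\mathcal T\phi(t)+\frac{1+F(1)}{\Lambda}\quad\text{for }t\ge\tau_0,\text{ in the liquid and the core}, \tag{8}$$

$$\int_0^t\phi\le\tau_0+\int_0^tm,\quad\text{with equality for }t=\infty. \tag{9}$$

Indeed, a jump longer than $t$ occurs before $E$ with probability $m(t)/(1+m(t))$, which gives (7). The drift and the shorter jumps have total mean at most $\tau_0+tF(1)$, so Markov's inequality gives (8). Subadditivity of $\min(\cdot,t)$ gives (9).

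Finally, an increasing concave $h$ with $h(0)=0$ is subadditive. The exponential formula for Poisson sums then yields

$$\mathbb Ee^{h(\Theta)}\le\frac1{1-J}\qquad\text{if}\qquad J\equiv\tau_0h'(0)+\int_0^\infty h'e^hm\,dt<1. \tag{10}$$

### B. Comparison of correlators

A *trial function* $\psi$ takes values in $[0,1]$ and is nonincreasing and locally Lipschitz in $t>0$. We set $\psi=1$ for $t<0$ and put $\langle m,\psi\rangle=-\int_{[0,t]}m(t-t')\,d\psi(t')$, including any jump at $t=0$. With $m=M[\psi]$, the residual of $\psi$ is

$$\mathcal R[\psi]=\tau_0\dot\psi+\psi-\langle m,\psi\rangle=N[\psi]-\tau_0|\dot\psi|-W, \tag{11}$$

where

$$W=\int_0^t[m(t-t')-m(t)]\,|\dot\psi(t')|\,dt'.$$

**Lemma 1.** *On a time interval starting at $0$, let the trial functions satisfy $\psi_-\le\psi_+$ at all points outside the liquid within distance 2 of it. In the liquid assume that $\psi_+(0^+)=1$, that $\mathcal R[\psi_+]\ge0$, and that $\mathcal R[\psi_-]\le0$ wherever $\psi_->0$. Then $\psi_-\le\psi_+$ in the liquid on that interval.*

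*Proof.* Let $\Delta=\psi_--\psi_+$, and let $\bar\Delta(t)$ be the supremum of its positive part over the liquid up to time $t$. Put $m_\pm=M[\psi_\pm]$. Then $m_--m_+\le F'(1)\bar\Delta$.

Let $\nu$ be the measure on $(0,\infty]$ with tail $m_+$. By Fubini's theorem, $\langle m_+,\psi\rangle=\int[\psi(t-t')-\psi(t)]\,\nu(dt')$. Wherever $\Delta>0$ we therefore have

$$\tau_0\dot\Delta\le\langle m_--m_+,\psi_-\rangle+\int[\Delta(t-t')-\Delta(t)]\,\nu(dt')\le[F'(1)+F(1)]\,\bar\Delta .$$

Since $\Delta(0^+)\le0$, Gronwall's inequality gives $\bar\Delta=0$. ∎

The solution is thus unique and increases on cooling. In a filled pore the constant $f$ is a lower barrier, so **every layer of a filled pore is arrested for $T<T_C$**.

The boundary condition in the core is not delicate. By Lemma 1, the solution with $\phi=0$ in the core lies between our solutions for core radii $r_0$ and $r_0+2$.

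## IV. STATIC PROFILES

### A. The interface between liquid and glass

Let $q(x)\in[0,1)$ be nondecreasing, with limits $q_\pm$. The symmetry of $w_1$ gives

$$\int M[q]\,dq=\int F(w_1*q)\,d(w_1*q)=\int_{q_-}^{q_+}F.$$

If $H(q)=M[q]$ wherever $q$ increases continuously, it follows that

$$V(q_+)-V(q_-)=\sum_{\text{jumps }x}\ \int_{q(x^-)}^{q(x^+)}\big[H(\phi)-M[q](x)\big]\,d\phi. \tag{12}$$

Identities of this type, and the next lemma, are known for coupled recursions [12]. We include a proof for completeness.

**Lemma 2.** *At $T_K$ there is a smooth solution of $H(U)=M[U]$ on the line with $U(-\infty)=0$, $U(\infty)=f_K$ and $U'>0$. Its derivatives are bounded, $U'$ vanishes at $\pm\infty$, and $U(x)=O(e^x)$ as $x\to-\infty$.*

*Proof.* Iterate $\mathcal T$ on $[-\ell,\ell]$, starting from $f_K$, with the values $0$ held on the left and $f_K$ on the right. The limit is nondecreasing. Translate it so that it crosses $f_u/2$ at the origin, and let $\ell\to\infty$ along a subsequence.

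The functions $M[q]$ are equicontinuous. Hence the limit $U$ solves the equation on the line or on a half line, with $U_-=0$ and $U_+\in\{f_u,f_K\}$.

A finite endpoint must carry a jump. Otherwise the positivity of $w_1$ would propagate the boundary value to the whole line, contradicting the crossing. By (12), a left endpoint gives $V(U_+)<0$ and a right endpoint gives $V(f_K)>0$. Both are impossible at $T_K$. So $U$ solves the equation on the line, and (12) gives $U_+=f_K$.

Smoothness and the bounds on derivatives are inherited from $w_1$. By the same propagation argument, a zero of $U$ or of $U'$ would force $U$ to be constant. The derivative $U'$ is integrable and Lipschitz, so it vanishes at infinity. The decay of $U$ follows from $U(x)\le F(1)U(x+2)^2$. ∎

Put $Y=w_1*U$ and $w_2(x)=\frac12\int y^2w(x,y)\,dy$. The two positive constants of the theory are

$$I=\int\Big(\frac{U'}{1-U}\Big)^3dx,\qquad\sigma=2\int F'(Y)\,Y'\,(w_2*U')\,dx. \tag{13}$$

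### B. Perturbations of the interface

Define $Kq=w_1*[F'(Y)\,w_1*q]$ and $L=H'(U)-K$. The kernel $K(x,x')$ is symmetric, nonnegative, and positive for $|x-x'|<2$. Differentiating the equation for $U$ gives $LU'=0$.

Let $\mathcal Q$ be the space of smooth functions whose derivative has compact support.

**Lemma 3.** *If $b$ is continuous on $[-\infty,\infty]$ and $\int U'b=0$, then $b$ is a uniform limit of functions $Lq$ with $q\in\mathcal Q$.*

*Proof.* By the Hahn–Banach theorem, it suffices to show that a finite signed measure on $[-\infty,\infty]$ that annihilates $L\mathcal Q$ is a multiple of $U'dx$.

Test the measure on smooth steps translated to $\pm\infty$. Since $H'-F'>0$ at both $0$ and $f_K$, it has no mass at $\pm\infty$. Testing on compactly supported $q$ then shows that it has a bounded integrable density $u$ with $Lu=0$. Using $KU'=H'(U)U'$, we find

$$0=\int uLu=\frac12\iint K(x,x')\,U'(x)U'(x')\Big[\frac{u}{U'}(x)-\frac{u}{U'}(x')\Big]^2dx\,dx'.$$

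Hence $u/U'$ is constant. ∎

## V. SLOW DYNAMICS BELOW A FLAT FREE SURFACE

For $T_K<T<T_C$ the bulk is an ideal glass. Nevertheless every layer below a free surface relaxes.

**Theorem 1.** *In the flat problem with $T_K<T<T_C$, the time $\tau(x)=\int_0^\infty\phi(x,t)\,dt$ is finite at every depth. The limit*

$$\kappa(T)=\lim_{x\to\infty}\frac1x\ln\frac{\tau(x)}{\tau_0} \tag{14}$$

*exists, satisfies $0<\kappa<\infty$, and $\tau(x)\ge\tau_0e^{\kappa x}$ for all $x>0$. At every depth the decay is of Kohlrausch type, in the sense that*

$$\lim_{t\to\infty}\frac{\ln[-\ln\phi(x,t)]}{\ln t}=\beta(T)=\min\Big\{1,\frac{\ln p}{2\kappa(T)}\Big\}. \tag{15}$$

The proof occupies the rest of this section.

### A. Every layer relaxes

Choose $\theta\in(0,f_u)$ with $V(\theta)<\Sigma$. Define profiles $q_j$ equal to $\theta$ on $x\le0$. On $x>0$ put $q_0=1$ and $q_{j+1}=\max(\theta,\mathcal Tq_j)$.

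They decrease to a nondecreasing profile $q$ with $q_+\in\{\theta,f_u,f\}$. A jump can occur only at $0$, and then $H(q(0^+))=M[q](0)$. So (12) gives $V(q_+)\le V(\theta)$, which forces $q\equiv\theta$. Since $\mathcal T\theta<\theta$, there is a $j$ with $\mathcal Tq_j(1)<\theta$.

Suppose now that $\phi(x,t)\le\theta$ with $t\ge\tau_0$. Then $\phi(x+\cdot,t)\le q_0$, and $\phi$ stays below $\theta$ to the left of $x$ at later times. Applying (8) $j+1$ times gives

$$\phi(x+1,\Lambda^{j+1}t)\le\mathcal Tq_j(1)+C_j/\Lambda\le\theta$$

for a large $\Lambda$ independent of $x$ and $t$. Starting from $x=0$, we obtain the hypothesis of the following lemma for some finite $\kappa_+$.

**Lemma 4.** *If $\theta<f_u$ and $\phi(x,t)\le\theta$ for $t\ge Ce^{\kappa_+x}$, then $\tau(x)\le C'e^{\kappa_+x}$.*

*Proof.* We have $\mathcal T^j\theta\to0$. By repeated use of (8), the hypothesis therefore holds for any $\theta'>0$ with a larger $C$. Choose $\theta'$ with $F(1)\theta'e^{2\kappa_+}\le1/2$.

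Put $A(x)=\int_0^t\phi(x,t')\,dt'$. Since $m(x,t)\le F(1)\phi(x+2,t)^p$, inequality (9) gives

$$A(x)\le\tau_0+F(1)Ce^{\kappa_+(x+2)}+F(1)\theta'A(x+2).$$

The supremum of $e^{-\kappa_+x}A(x)$ over $x\ge0$ is finite because $A\le t$. The inequality bounds it uniformly in $t$. ∎

### B. The slope exists

Equation (4) maps a completely monotone kernel to a completely monotone correlator [17]. All our iterates, and their limit, are therefore mixtures of exponentials.

For a mixture $\chi=\int e^{-\lambda t}\,\Gamma(d\lambda)$ one has $\widehat{\phi\chi}(s)=\int\hat\phi(s+\lambda)\,\Gamma(d\lambda)$. Hence $M$ preserves the order of Laplace transforms among such functions. Equation (6) preserves this order too, and is increasing in $\tau_0$.

Fix $x_1>0$ and put $\phi^*(x,t)=\phi(x,t\tau_0/\tau(x_1))$. This function solves the flat problem with $\tau_0$ replaced by $\tau(x_1)\ge\tau_0$. For $x\le0$, monotonicity in $x$ and Jensen's inequality give

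$$\hat\phi(x_1+x,s)\le\frac{\tau(x_1)}{1+s\tau(x_1)}=\hat\phi^*(x,s).$$

Induction over the iterates extends the inequality $\hat\phi(x_1+x,s)\le\hat\phi^*(x,s)$ to $x>0$. Letting $s\to0$, we get

$$\tau_0\,\tau(x_1+x)\le\tau(x_1)\,\tau(x).$$

Thus $\ln(\tau/\tau_0)$ is monotone and subadditive. By Fekete's lemma, the limit (14) exists and equals $\inf_{x>0}x^{-1}\ln(\tau(x)/\tau_0)$.

### C. The slope is positive

Take $\psi=f\,[1-(t/t_x)^n]_+$ with $t_x=\tau_0\ln(1/f)\,e^{\kappa_-x}$. In the core, $\psi\le e^{-t/\tau_0}$.

Put $\Delta=f-\psi$ and $G=e^{2n\kappa_-}F'(f)$. For $t<t_x$, convexity of $F$ gives $M[\psi]\ge F(f)-G\Delta$. Using $(1-f)F(f)=f$, we find

$$\langle M[\psi],\psi\rangle\ge f-(1-f)G\Delta+F(f)\Delta-\frac{(n!)^2}{(2n)!}\,G\Delta^2 .$$

This is at least $\psi$ provided that

$$G\Big[1-f+\frac{(n!)^2}{(2n)!}\Big]\le\frac1{1-f}.$$

By (3), the condition holds if we choose $n$ large and then $\kappa_->0$ small. Lemma 1 gives $\phi\ge\psi$, so $\kappa\ge\kappa_->0$.

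### D. The Kohlrausch tail

*Upper bound.* Fix $0<\beta'<\beta$, and choose $\kappa'>\kappa$ with $\epsilon\equiv pe^{-2\kappa'\beta'}-1>0$. Put $h(z)=\min(z,z^{\beta'})$, and now let $t_x=C_1e^{\kappa'x}$ with $C_1\ge\tau_0$. We claim that, for large $C_1$, every iterate obeys

$$\phi(x,t)\le2\exp[-h(t/t_x)],\qquad x\ge0. \tag{16}$$

The initial iterate does. If one iterate does, the next kernel is at most $2^pF(1)\exp[-p\,h(e^{-2\kappa'}t/t_x)]$. By (9), its time integral is also at most $\tau(x)-\tau_0$.

Apply (10) to the function $h(t/t_x)$, and split the integral at $t=Zt_x$ with $Z\ge e^{2\kappa'}$. This gives

$$J\le e^{h(Z)}\,\frac{\tau(x)}{t_x}+2^pF(1)\int_Z^\infty e^{-\epsilon z^{\beta'}}dz .$$

Choose $Z$ so that the second term is at most $1/4$. Since $\tau(x)\le Ce^{\kappa'x}$, we can then choose $C_1$ so that the first is at most $1/4$. Markov's inequality closes the induction. Hence the lower limit in (15) is at least $\beta$.

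*Lower bound.* For any $0<d<2$, inequality (7) and the positivity of $w_1$ give

$$\phi(x,t)\ge c_d\,\phi(x+d,t)^p,\qquad c_d>0.$$

Let $X=x+jd$, with $j$ the smallest integer such that $\tau_0e^{\kappa X}\ge2t$. Then $\tau(X)\ge2t$.

Times below $t$ contribute at most $t$ to $\tau(X)$. By (16), times beyond $t_X^2/\tau_0$ contribute $o(1)$. Since $t_X$ is bounded by a power of $t$, the remaining times force $\phi(X,t)\ge t^{-C}$ for large $t$. Iterating the previous inequality $j$ times gives

$$-\ln\phi(x,t)\le Cp^j\ln t\le C't^{\ln p/(\kappa d)}\ln t .$$

We also have $\phi\ge e^{-t/\tau_0}$. Letting $d\to2$ completes the proof of Theorem 1. ∎

The stretching thus occurs in the true long time limit. It differs from the large wave number Kohlrausch limit of bulk MCT [18].

## VI. THE APPROACH TO THE KAUZMANN TEMPERATURE

Let $t_\theta(r)$ be the time at which $\phi(r,t)$ reaches the level $\theta$. We write $\zeta(2)=\pi^2/6$.

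**Theorem 2.** *(a) In the flat problem $\phi(x,\infty)>0$ at every depth if $T<T_K$. As $T\downarrow T_K$,*

$$\kappa(T)=(1+o(1))\left[\frac{\zeta(2)\,I}{\Sigma(T)}\right]^{1/2}. \tag{17}$$

*For the pore, let $r_0\to\infty$ with $R/r_0>1$ fixed and $T=T_K+\omega/r_0$.*

*(b) If $\omega<\sigma/\Sigma'_K$, then $\phi(r,\infty)\ge f_K-o(1)$ uniformly for $r\ge r_0+2\sqrt{r_0}$.*

*(c) If $\omega>\sigma/\Sigma'_K$, then for some constant $C$ one has $\phi(r,\infty)=o(1)$ uniformly for $r\le R-C\ln r_0$. For fixed $r/r_0\in(1,R/r_0)$ and any $\theta\in(0,f_K)$,*

$$\ln\frac{t_\theta(r)}{\tau_0}=(1+o(1))\int_{r_0}^r\left[\frac{\zeta(2)\,I}{\Sigma(T)-\sigma/\rho}\right]^{1/2}d\rho. \tag{18}$$

Since $\phi$ is monotone in $T$, the free liquid is arrested at

$$T_A=T_K+\frac{\sigma}{\Sigma'_K\,r_0}+o(1/r_0). \tag{19}$$

The proof encloses $\phi$ between two moving fronts, in the manner of Fife and McLeod [19].

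### A. The residual of a slow front

In the pore put $\delta=1/r_0$, $y=\delta r$ and $k(y)=1/y$. In the flat problem let $r$ be the depth, and put $r_0=0$, $k=0$, $\delta=|T-T_K|$ and $\omega=\pm1$. Only points within distance 2 of the liquid matter.

Let $c(y)$ be smooth, Lipschitz, and bounded between positive constants. Define a front position $\rho(t)$ and a profile $g$ by

$$\frac{d\rho}{d\ln t}=\sqrt\delta\,c(\delta\rho),\qquad g=U(\xi)+\delta\,q(\xi,y),\qquad\xi=r-\rho(t).$$

Here $q$ is a combination of finitely many functions of $\xi$ in $\mathcal Q$, with smooth coefficients depending on $y$. Because $\partial_\xi q$ has compact support, $g$ increases with $\xi$ and decreases with $t$ for small $\delta$. All error terms below are uniform in $r$ and $t$.

*Static term.* For a smooth radial function $u$, expanding the distance to the axis gives

$$w*u=w_1*u+r^{-1}w_2*u'+O(r^{-2}).$$

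Applying this twice, and expanding $v(T)$ about $T_K$, we obtain

$$H(g)-M[g]=\delta\Big[Lq-\omega\frac{v'}{v}H(U)-k(y)B\Big]+o(\delta), \tag{20}$$

where $B=w_2*[F(Y)]'+w_1*[F'(Y)\,w_2*U']$. The function $B$ vanishes at $\pm\infty$, and by symmetry $\int U'B=\sigma$.

*Memory term.* Substituting $t'=zt$ gives

$$W=\int_0^1\big[m(t(1-z))-m(t)\big]\,\big|\partial_{\ln t}\psi\big|(zt)\,\frac{dz}{z}.$$

Suppose that $|\partial_{\ln t}\psi|\le C\sqrt\delta$ everywhere. The integrand is then at most $C\delta|\ln(1-z)|/z$, so $W=O(\delta)$.

Suppose in addition that

$$\psi=U+o(1),\qquad\partial_{\ln t}\psi=-\sqrt\delta\,[c(y)U'+o(1)]$$

hold within distance 2 of the point considered, at times within any fixed factor of $t$. This is true for $g$. We may use $c(y)$ in place of $c(\delta\rho)$ because $U'$ vanishes at infinity.

For fixed $z$ the coordinate $\xi$ changes only by $O(\sqrt\delta)$. Moreover $M[U]=H(U)$, and $\int_0^1|\ln(1-z)|\,dz/z=\zeta(2)$. Dominated convergence therefore gives

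$$W=\delta\,\zeta(2)\,c^2H'(U)\,U'^2+o(\delta). \tag{21}$$

A similar $\zeta(2)$ term governs logarithmic decay near higher order singularities of bulk MCT [20].

Combining (20) and (21), we have

$$N[g]-W=\delta(1-U)(Lq+b)+o(\delta), \tag{22}$$

$$b=-\omega\frac{v'}vH(U)-kB-\zeta(2)\,c^2\frac{U'^2}{(1-U)^3}.$$

At $T_K$ one has $\int_0^{f_K}H=\int_0^{f_K}F$. The projection of $b$ on $U'$ is therefore

$$D(y)=\int U'b\,d\xi=\omega\Sigma'_K-\sigma k(y)-\zeta(2)\,I\,c(y)^2. \tag{23}$$

Assume that $D$ has one sign and is bounded away from zero. Apply Lemma 3 to each of the three terms of $b$, after subtracting its mean with weight $U'/f_K$. This produces a $q$ of the required form for which $Lq+b$ is uniformly as close to $D/f_K$ as we wish.

Then $Lq+b$ has the sign of $D$ and is bounded away from zero. The same is true of $q(-\infty,y)$, because $Lq+b$ tends to this value as $\xi\to-\infty$.

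### B. The two barriers

*Lower barrier, $D<0$.* Take $\psi_-=\max(g,0)$. Where $g<0$ we have $U=O(\delta)$ and hence $U'=o(1)$, so (21) holds for $\psi_-$. Also $M[\psi_-]\ge M[g]-O(\delta^2)$, since $F(\phi)=O(\phi^2)$. Equations (11) and (22) give $\mathcal R[\psi_-]<0$ wherever $\psi_->0$.

Choose $t_1>0$ with $e^{-t_1/\tau_0}>f_K$, and set $\rho(t_1)=r_0+\delta^{-1/2}$. For $t\le t_1$ we have $\psi_-\le e^{-t/\tau_0}$. For later times $\psi_-$ vanishes in the core, because $U(-\delta^{-1/2})=o(\delta)$ and $q(-\infty,y)<0$. Hence $\phi\ge\psi_-$.

*Upper barrier, $D>0$.* This barrier must equal 1 at short times and at the wall. Take

$$\psi_+=\min(1,g+\chi),\qquad\chi=\delta^2e^{\mu\xi},\qquad\rho(\tau_0/\delta)=r_0-\delta^{-1/2},$$

with $\mu>0$ small and fixed. For $t\le\tau_0/\delta$ we have $\psi_+=1$. Wherever $\psi_+=1$ the residual equals 1. Elsewhere $N[\psi_+]\ge N[g+\chi]$ and $\tau_0|\dot\psi_+|=O(\delta^{3/2})$.

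If $\chi\le\delta^{3/2}$, then $N[g+\chi]=N[g]+o(\delta)$.

If $\chi\ge\delta^{3/2}$, then $\xi\to\infty$. Within distance 2 we have $g=f_K+o(1)$, and $\chi$ varies by a factor of at most $e^{2\mu}$. Since $N$ is polynomial,

$$N[g+\chi]-N[g]=\chi\Big[\frac{N(f_K+\chi)}{\chi}+O(\mu)+o(1)\Big]\ge c_1\chi$$

with $c_1>0$. The last step holds for small $\mu$, because $f_K$ is a simple zero of $N$ and $N>0$ on $(f_K,1]$.

For $\chi\le\delta^{1/2}$, formula (21) holds for $\psi_+$, and (22) gives $\mathcal R[\psi_+]>0$. For $\chi\ge\delta^{1/2}$, the crude bound $W=O(\delta)$ gives $\mathcal R[\psi_+]\ge c_1\delta^{1/2}-O(\delta)>0$.

In the core $\psi_+\ge c_2\delta$ with $c_2>0$, and this exceeds $e^{-t/\tau_0}$ for $t\ge\tau_0/\delta$. At the wall $\psi_+=1$ as long as $\rho\le R-(3/\mu)\ln r_0$. Hence $\phi\le\psi_+$ until that time in the pore, and for all times in the flat problem.

### C. Arrest temperature and relaxation times

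Suppose that $\omega\Sigma'_K>\sigma k$ throughout the liquid. Let $c_0(y)$ be the positive zero of (23), extended smoothly beyond a neighborhood of the liquid. For small $\eta>0$, the speed $c=(1-\eta)c_0$ gives an upper barrier and $c=(1+\eta)c_0$ gives a lower barrier.

In the flat problem $c$ is constant. The lower barrier bounds $\tau(x)$ from below, and the upper barrier with Lemma 4 bounds it from above. Thus

$$\frac1{(1+\eta)c_0\sqrt\delta}\le\kappa\le\frac1{(1-\eta)c_0\sqrt\delta}$$

for small $\delta$. Since $\Sigma(T)=\delta\Sigma'_K(1+o(1))$, this proves (17).

In the pore, the lower barrier exceeds $\theta$ until $\rho=r-\delta^{-1/2}$. The upper barrier is below $\theta$ once $\rho=r+\delta^{-1/2}$. Now integrate $d\ln t=d\rho/(\sqrt\delta\,c)$. The main term is of order $\delta^{-3/2}$, whereas the offsets contribute $O(\delta^{-1})$. Letting $\eta\to0$ proves (18).

The upper barrier at its final time is $o(1)$ for $r\le R-(1+3/\mu)\ln r_0$. This completes part (c).

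For the statements on arrest, use a lower barrier at rest at $\rho=r_0+\delta^{-1/2}$, so that $c=0$ and $W=0$. In the pore we may replace $k(y)B$ by $k(1)B$ with error $o(1)$, because $B$ vanishes at infinity. Then $D=\omega\Sigma'_K-\sigma<0$, which proves (b).

In the flat problem with $\omega=-1$ we have $D=-\Sigma'_K<0$. So $\phi(x,\infty)>0$ at large depth for $T$ slightly below $T_K$. Inequality (7) extends this to every depth, and monotonicity in $T$ extends it to all lower temperatures. ∎

### D. Bound liquid and self correlators

By (7), the layers within distance 2 of the wall have $\phi(r,\infty)\ge\mathcal T[\mathbf 1_{\rm wall}]>0$ at every temperature. By Theorem 2(c), above $T_A$ an appreciable plateau survives only within $O(\ln r_0)$ of the wall. The division into bound and free liquid is thus a property of the solution.

Choose $t$ so that $\ln(t/\tau_0)$ equals the integral in (18) up to a radius $r_1$, with $r_1/r_0$ fixed. Then $\phi\to0$ for $r<r_1$ and $\phi\to f_K$ for $r_1<r<R$. The upper bound in the latter range follows by iterating (8). The pore average therefore tends to

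$$f_K\,\frac{R^2-r_1^2}{R^2-r_0^2}.$$

It decays on the scale of $\ln t$, rather than with a single relaxation time.

Finally, let a self correlator $\phi_s$ obey Eq. (4) with Sjögren's kernel $m_s=v_s\phi\,\phi_s$ [21]. The coupling $v_s>1/f_K$ may depend on the wave number and on its direction. Section III applies to this kernel with the same proofs.

While $\phi\ge\theta>1/v_s$, the constant $1-1/(v_s\theta)$ is a lower barrier. On the other hand, (8) gives $\phi_s(\Lambda t)\le v_s\phi(t)+(1+v_s)/\Lambda$. Hence (18) and (19) also hold for $\phi_s$, at any positive level below $1-1/(v_sf_K)$. To this order they do not depend on the wave vector.

## VII. COMPARISON WITH SIMULATION DATA

The model reproduces four qualitative features of Refs. [1,2]:

1. The layers at the wall do not relax fully at any temperature.
2. The arrest temperature is not lowered at full hydration, but is lowered by a finite amount at partial hydration.
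3. Axial and transverse motion have the same arrest temperature to the order of Eq. (19). The fitted values at half hydration differ by less than 3 K.
4. The total correlator is not a single stretched exponential.

For $F=v\phi^2$ the critical coupling is $v=4$. At $T_K$ one has $v=1/[f(1-f)]$ and $-f-\ln(1-f)=f^2/[3(1-f)]$, so $f_K\approx0.645$ and $v\approx4.37$. Thus $T_K/T_C\approx0.92$ if $v\propto1/T$, and $0.96$ if $v\propto1/T^2$. The fits at half hydration give $0.90$ and $0.91$ relative to the bulk.

This is agreement in order of magnitude only. We have not derived $v(T)$ for water, and a pore of radius 20 Å is too narrow to test the asymptotic laws. The exponent (15) refers to the long time tail in a thick film and need not equal a fitted $\beta$.

A direct test needs layer resolved times in wider, partially filled pores. Near $T_K$, Eq. (18) predicts that $(d\ln\tau/dr)^{-2}$ is linear in both $T$ and $1/r$.

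## VIII. SUMMARY AND CONCLUSIONS

We have derived the dynamics of free liquid in a partially filled pore from spatially resolved mode coupling equations. A free surface changes the mechanism of the transition. Between $T_K$ and $T_C$ relaxation proceeds layer by layer, in a time that is exponential in the depth.

The slope $\kappa$ exists throughout this interval and diverges according to Eq. (17). It determines the Kohlrausch exponent, which vanishes as $(T-T_K)^{1/2}$. In a wide cylindrical pore, Eqs. (18) and (19) replace the extrapolated bulk power law by a derived law for each layer and for the arrest temperature.

The model has one collective correlator per position, neglects hopping, and takes the shape of the free surface as given. The extension to the full wave vector dependent theory, and the behavior of $\kappa$ as $T\uparrow T_C$, remain open.
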